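\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hin}{h_{\mathrm{in}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Uniqueness of optimal fluctuations for KPZ]{Uniqueness of optimal fluctuations in the weak noise theory of the KPZ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the variational problem which governs one-point large deviations of the KPZ equation with weak noise has exactly one minimizer, for every concave initial profile and every size of the deviation. The rate function is real analytic and strictly convex, so there is no dynamical phase transition of any order. This covers the narrow wedge, flat, half-flat and parabolic profiles. For the narrow wedge we also obtain uniqueness for every joint upper tail event at finitely many points. The proof combines a differential Harnack inequality with a convexity that appears when the optimal noise is parametrized by its mass. As an application, the conditioned interface has a deterministic limit shape.
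\end{abstract}

\maketitle

\section{Introduction}

In \cite{LT21}, Lin and Tsai established a Freidlin--Wentzell large deviation principle for the stochastic heat equation
\begin{equation}\label{eq:SHE}
\partial_t Z^\eps=\tfrac12\partial_{xx}Z^\eps+\sqrt{\eps}\,\mathcal W Z^\eps \quad\hbox{in}~(0,1]\times\R,\qquad Z^\eps(0,\cdot)=f,
\end{equation}
where $\mathcal W$ is space-time white noise and $\eps\to0$. The height $\log Z^\eps$ solves the Kardar--Parisi--Zhang (KPZ) equation. Let $Z_\rho$ be the solution obtained when $\sqrt\eps\,\mathcal W$ is replaced by a function $\rho\in L^2:=L^2((0,1)\times\R)$. Then the probability that $\log Z^\eps(1,0)$ is near $H$ behaves like $e^{-\Phi(H)/\eps}$, with
\begin{equation}\label{eq:Phi}
\Phi(H)=\inf\Big\{\tfrac12\|\rho\|_{L^2}^2 : \log Z_\rho(1,0)=H\Big\}.
\end{equation}
The minimizers are called optimal fluctuations, and their study is known as the weak noise theory, see \cite{KK,MKV,KMS}.

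Since $\rho\mapsto\log Z_\rho(1,0)$ is convex, \eqref{eq:Phi} reduces to a convex problem when $H$ lies below the typical height $H_*=\log Z_0(1,0)$. In the upper tail $H>H_*$ one minimizes over the complement of a convex set, and several optimal fluctuations may compete. The function $\Phi$ can then fail to be analytic, which is called a dynamical phase transition. Such a transition, with a breaking of the symmetry $x\mapsto-x$, was discovered for Brownian initial data by Janas, Kamenev and Meerson \cite{JKM}, see also \cite{SKM}. For the narrow wedge, flat and parabolic profiles, the physics literature works with a single branch of optimal fluctuations \cite{MKV,KMS,LMRS,KL21,KL22}.

We prove that this picture is correct for every concave initial profile.

\subsection{Concave initial profiles}

Krajenbrink and Le Doussal solved the Euler--Lagrange equations of \eqref{eq:Phi} by inverse scattering, at a physical level of rigor, for narrow wedge, flat and Brownian data \cite{KL21,KL22}. The closest rigorous work is that of Tsai \cite{Tsai}, who showed that minimizers exist, satisfy these equations, and obey the formulas of \cite{KL21}. For the narrow wedge, and under an assumption on the poles of the reflection coefficients, he confirmed the expression for $\Phi$ predicted in \cite{LMRS}. Gaudreau Lamarre, Lin and Tsai \cite{GLT} determined the asymptotic shape of the narrow wedge minimizers as $H\to\infty$. To our knowledge, uniqueness throughout the upper tail has not been proved unconditionally for any of these profiles.

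We call $f$ \emph{log-concave} if it is a point mass, or if $f=e^{\hin}dx$ with $\hin:\R\to[-\infty,\infty)$ concave and finite on an interval of positive length. Examples are the narrow wedge $f=\delta_0$, the flat profile $\hin=0$, the parabolas $\hin=-x^2/L$, and the half-flat profile $f=\chi_{(0,\infty)}dx$.

\begin{thm}\label{thm:main}
Let $f$ be log-concave. For every $H\in\R$, problem \eqref{eq:Phi} has exactly one minimizer $\rho_H$. The maps $H\mapsto\rho_H\in L^2$ and $H\mapsto\Phi(H)$ are real analytic on $\R$, and $\Phi''>0$ everywhere.
\end{thm}

\begin{rem}
If $f$ is even, then so is $\rho_H$, and there is no symmetry breaking. Analyticity also shows that the upper tail of $\Phi$ is the analytic continuation of its lower tail, which is how the formula of \cite{LMRS} was obtained. The assumption on $f$ cannot be dropped, see Example \ref{ex:two}.
\end{rem}

\subsection{Joint upper tails and limit shapes}

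For the narrow wedge we can constrain the height at several points at once. The corresponding Euler--Lagrange equations are studied in \cite{Tsai}, and limit shapes in the regime of very deep tails are found in \cite{LT23}. Our second result holds at every depth.

\begin{thm}\label{thm:multi}
Let $f=\delta_0$ and $x_1<\dots<x_N$. For every $H\in\R^N$, the problem
\begin{equation}\label{eq:I}
I(H)=\inf\Big\{\tfrac12\|\rho\|_{L^2}^2:\log Z_\rho(1,x_j)\ge H_j~\hbox{for}~j=1,\dots,N\Big\}
\end{equation}
has exactly one minimizer $\rho_H$. The function $I$ is convex and of class $C^1$.
\end{thm}

Uniqueness gives a law of large numbers for the conditioned equation.

\begin{cor}\label{cor:shape}
Consider one of the following situations.
\begin{enumerate}
\item $f=e^{\hin}dx$ with $\hin:\R\to\R$ concave, $H>H_*$, and $A_\eps=\{\log Z^\eps(1,0)\ge H\}$.
\item $f=\delta_0$, $H\in\R^N$, and $A_\eps=\{\log Z^\eps(1,x_j)\ge H_j~\hbox{for all}~j\}$.
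\end{enumerate}
Then, for every compact $K\subset(0,1]\times\R$ and every $\delta>0$,
\[
\limsup_{\eps\to0}\,\eps\log\mathbb P\Big(\sup_K|Z^\eps-Z_{\rho_H}|\ge\delta~\Big|~A_\eps\Big)<0.
\]
\end{cor}

\subsection{Uniqueness of critical points}

Both theorems come from a statement about all critical points of a Lagrangian. Let $G_\rho(s,y;t,x)$ be the fundamental solution of $\partial_t-\frac12\partial_{xx}-\rho$. Given measures $f_1,\dots,f_N$, we set
\begin{equation}\label{eq:energy}
\cH_j(\rho)=\log\int_\R G_\rho(0,0;1,y)\,f_j(dy),\qquad
\cE_\lambda(\rho)=\tfrac12\|\rho\|_{L^2}^2-\sum_{j=1}^N\lambda_j\cH_j(\rho).
\end{equation}
After a reversal of time, the constraint in \eqref{eq:Phi} is also of the form $\cH_1(\rho)=H$. We work in one of two cases:
\begin{itemize}
\item[(A)] $N=1$ and $f_1=e^{\hin}dx$ is log-concave;
\item[(B)] $f_j=\delta_{x_j}$ with $x_1<\dots<x_N$.
\end{itemize}

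\begin{thm}\label{thm:critical}
Assume {\rm(A)} or {\rm(B)}, and let $\lambda\in[0,\infty)^N$. Then $\cE_\lambda$ has exactly one critical point $w_\lambda\in L^2$. It is the global minimizer, the Hessian $D^2\cE_\lambda(w_\lambda)$ is positive and invertible, and $w_\lambda$ depends analytically on $\lambda$.
\end{thm}

Let us describe the mechanism. A critical point factors as $w=qp$, where
\begin{equation}\label{eq:NLS}
q_t=\tfrac12q_{xx}+wq,\qquad -p_t=\tfrac12p_{xx}+wp,\qquad q(0,\cdot)=\delta_0.
\end{equation}
This is a mean field game in which the players attract each other, so the coupling has the wrong sign for the uniqueness argument of Lasry and Lions \cite{LL}. Put
\begin{equation}\label{eq:u}
b=\frac{q_x}{q},\qquad F(t,x)=\int_{-\infty}^xw(t,y)\,dy,\qquad u=b+F,
\end{equation}
and use the mass $m=F(t,x)$ as the independent variable. Formally, the position $X(t,m)$ and the function $U(t,m)=u(t,X(t,m))$ solve
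\[
X_t=m-U+\frac12\Big(\frac1{X_m}\Big)_m,\qquad U_t=\frac12\Big(\frac{U_m}{X_m^2}\Big)_m .
\]
The Hamiltonian of this system is $-\frac12\int\big((U-m)^2+U_m/X_m\big)\,dm$. It is concave in $U$, and it is convex in $X$ as long as $U_m\le0$. We will show that the point mass in \eqref{eq:NLS} forces
\begin{equation}\label{eq:harnack-intro}
u_x=\partial_{xx}\log q+w<0
\end{equation}
at every critical point. The Lasry--Lions pairing therefore has a sign in the new variables. We apply it to the linearized equation, which gives nondegeneracy, and uniqueness then follows by continuation in $\lambda$.

Uncovering convexity by a parametrization through mass is the idea behind McCann's displacement convexity \cite{McCann} and the interpolation of Delgadino, Yan and Yao \cite{DYY}; see \cite{GMMZ} for displacement monotonicity in mean field games. The combination in \eqref{eq:harnack-intro} occurs in the B\"acklund transformation that links the nonlinear Schr\"odinger system to the Toda lattice \cite{LSY}. Adding $F$ to $b$ is the mean field analogue of the change of measure from the delta Bose gas to attractive Brownian particles used in \cite{TsaiMoments,LT23}. We do not use inverse scattering.

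\subsection{Organization of the paper}

Section \ref{sec:prelim} collects the basic properties of the functionals $\cH_j$. In Section \ref{sec:estimates} we estimate critical points and prove \eqref{eq:harnack-intro}. Section \ref{sec:critical} is devoted to Theorem \ref{thm:critical}. The remaining results are deduced from it in Section \ref{sec:main}.

\section{Feynman--Kac functionals}\label{sec:prelim}

We write $k(t,x)=k_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$, and $\|\cdot\|$ for the norm of $L^2$. For $\rho\in L^2$ and $0\le s<t\le1$,
\begin{equation}\label{eq:FK}
G_\rho(s,y;t,x)=k_{t-s}(x-y)\,\E\exp\Big(\int_s^t\rho(r,B_r)\,dr\Big),
\end{equation}
where $B$ is a Brownian bridge from $(s,y)$ to $(t,x)$. Thus $Z_\rho(t,x)=\int G_\rho(0,y;t,x)f(dy)$. By the Markov property, $G_\rho$ satisfies the Chapman--Kolmogorov and Duhamel formulas. The first two lemmas below are standard, compare \cite{LT21,Tsai}.

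\begin{lem}\label{lem:kernel}
There is an absolute constant $C$ such that
\[
\Big|\log\frac{G_\rho(s,y;t,x)}{k_{t-s}(x-y)}\Big|\le C\big(1+\|\rho\|^{4/3}\big).
\]
\end{lem}

\begin{proof}
Let $\pi_n(r,z)$ be the density of $(B_{r_1},\dots,B_{r_n})$ when $s=r_0<r_1<\dots<r_{n+1}=t$, and zero for all other $r$. The expectation in \eqref{eq:FK} equals $\sum_n\langle\pi_n,\rho^{\otimes n}\rangle$. The covariance matrix of this Gaussian vector has determinant $(t-s)^{-1}\prod_{i=0}^n(r_{i+1}-r_i)$, so Dirichlet's integral gives
\[
\|\pi_n\|^2=\frac{\sqrt\pi\,(t-s)^{n/2}}{2^n\,\Gamma(\frac{n+1}2)}.
\]
Symmetrizing $\pi_n$ divides its norm by $\sqrt{n!}$. Hence the symmetrized kernel has norm at most $C^n(n!)^{-3/4}$, and summation gives the upper bound. The lower bound follows from Jensen's inequality.
\end{proof}

Let $\beta$ be a standard Brownian bridge on $[0,1]$, and let $Y_j$ be an independent random variable with law proportional to $k_1f_j$. We denote by $\E_j$ the expectation for the path $B_t=\beta_t+tY_j$, so that
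\begin{equation}\label{eq:Hj}
\cH_j(\rho)=\cH_j(0)+\log\E_j\exp\Big(\int_0^1\rho(t,B_t)\,dt\Big).
\end{equation}
To each $\rho$ we associate the functions
\begin{equation}\label{eq:qp}
q(t,x)=G_\rho(0,0;t,x),\qquad p_j(t,x)=e^{-\cH_j(\rho)}\int_\R G_\rho(t,x;1,y)\,f_j(dy).
\end{equation}

\begin{lem}\label{lem:H}
The functional $\cH_j$ is convex and real analytic on $L^2$, and $|\cH_j(\rho)|\le C(1+\|\rho\|^{4/3})$. Its Hessian is compact, and
\[
\nabla\cH_j(\rho)=qp_j,\qquad\int_\R qp_j\,dx=1\quad\hbox{for}~0<t<1.
\]
If $\rho_i\rightharpoonup\rho$ weakly, then $\cH_j(\rho_i)\to\cH_j(\rho)$ and $\nabla\cH_j(\rho_i)\to\nabla\cH_j(\rho)$ strongly.
\end{lem}

\begin{proof}
Convexity is H\"older's inequality, and the growth bound is Lemma \ref{lem:kernel}. Averaging the kernels in the proof of that lemma over $Y_j$, we find $e^{\cH_j(\rho)}=\sum_n\langle\kappa_n,\rho^{\otimes n}\rangle$ with $\kappa_n$ symmetric and $\|\kappa_n\|\le C^{n+1}(n!)^{-3/4}$. This series and its derivatives converge uniformly on bounded sets, the second derivative in the Hilbert--Schmidt norm. If $\rho_i\rightharpoonup\rho$, then $\rho_i^{\otimes n}\rightharpoonup\rho^{\otimes n}$ for each $n$. The gradient of the $n$-th term is a Hilbert--Schmidt operator applied to $\rho^{\otimes(n-1)}$, which gives the last assertion. Finally, by \eqref{eq:Hj} the gradient at time $t$ is the density of $B_t$ under the exponentially tilted law. This density is $qp_j$ by the Markov property.
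\end{proof}

For $\rho=0$ we have $q=k$, and we write $\bar p_j=e^{-\cH_j(0)}k_{1-t}*f_j$ and $\bar w_j=k\bar p_j$. By Pr\'ekopa's theorem both functions are log-concave in $x$. The variance of the probability density $\bar w_j(t,\cdot)$ is $\sigma(t)^2=t(1-t)+t^2\operatorname{Var}Y_j$. It does not depend on $j$, and
\begin{equation}\label{eq:sigma}
\sigma(t)\asymp\sqrt t\quad\hbox{in case (A)},\qquad\sigma(t)=\sqrt{t(1-t)}\quad\hbox{in case (B)}.
\end{equation}
Here $\asymp$ means that the ratio is bounded above and below by positive constants.

\begin{lem}\label{lem:logconcave}
For $0<t<1$ and $x\in\R$,
\[
\bar w_j(t,x)\le\frac1{\sigma(t)},\qquad
\min\Big\{\int_{-\infty}^x\bar w_j\,dy,\int_x^\infty\bar w_j\,dy\Big\}\le\sqrt{12}\,\sigma(t)\,\bar w_j(t,x).
\]
\end{lem}

\begin{proof}
Let $\varphi$ be a log-concave probability density with variance $\sigma^2$ and distribution function $\Psi$. Then $12^{-1/2}\le\sigma\sup\varphi\le1$, and $\varphi\circ\Psi^{-1}$ is concave on $(0,1)$, see \cite[Appendix B]{BL}. Concavity gives $\varphi\ge(\sup\varphi)\min\{\Psi,1-\Psi\}$.
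\end{proof}

\section{A differential Harnack inequality for critical points}\label{sec:estimates}

\begin{notation}\label{not:setting}
Assume (A) or (B), and let $\lambda_j>0$ for all $j$. We fix a critical point $w$ of $\cE_\lambda$ and an element $\dot w\in L^2$, possibly zero, of the kernel of $D^2\cE_\lambda(w)$. Constants may depend on all these data. Let $q,p_j$ be given by \eqref{eq:qp} with $\rho=w$, and let $\dot q,\dot p_j$ be their derivatives with respect to $\rho$ in the direction $\dot w$. With $p=\sum\lambda_jp_j$ and $\dot p=\sum\lambda_j\dot p_j$, our assumptions read
\begin{equation}\label{eq:EL}
w=qp,\qquad\dot w=\dot qp+q\dot p.
\end{equation}
We define $b,F,u$ by \eqref{eq:u}, and
\[
\dot b=\Big(\frac{\dot q}q\Big)_x,\qquad\dot F=\int_{-\infty}^x\dot w\,dy,\qquad\dot u=\dot b+\dot F,\qquad\xi=-\frac{\dot F}{w}.
\]
Lastly, $\|\phi\|_t^2=\int_\R\phi(t,x)^2w(t,x)\,dx$ and $\ell(t)=1+|\log(1-t)|$.
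\end{notation}

The function $\xi$ is the first variation of the position $X$ at fixed mass. The goal of this section is the following inequality.

\begin{prop}\label{prop:harnack}
We have $u_x=\partial_{xx}\log q+w<0$ in $(0,1)\times\R$.
\end{prop}

We first record the estimates needed here and in Section \ref{sec:critical}.

\begin{lem}\label{lem:size}
In $(0,1)\times\R$ we have
\begin{equation}\label{eq:size1}
q\asymp k,\qquad p_j\asymp\bar p_j,\qquad|\dot q|\le Ck,\qquad|\dot p_j|\le C\bar p_j,
\end{equation}
\begin{equation}\label{eq:size2}
0<w\le\frac C{\sigma(t)},\qquad|\dot w|\le Cw,\qquad|\xi|\le C\sigma(t).
\end{equation}
The functions $q,p,\dot q,\dot p$ are smooth and solve \eqref{eq:NLS} and its linearization. Uniformly for $t$ in compact subsets of $(0,1)$, the function $w$ has Gaussian decay in $x$, while $\log q$, $\log p$, $\dot q/q$, $\dot p/p$, $\xi$ and their derivatives grow at most polynomially.
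\end{lem}

\begin{proof}
The derivative of $G_\rho$ at $w$ in the direction $\dot w$ is bounded in absolute value by $G_{|w|+|\dot w|}$. So \eqref{eq:size1} follows from Lemma \ref{lem:kernel}. In particular $w\asymp\sum_j\bar w_j$, which gives the Gaussian decay and, with Lemma \ref{lem:logconcave}, the first two bounds in \eqref{eq:size2}. Each function $\dot qp_j+q\dot p_j$ is bounded by $C\bar w_j$, and it has zero integral in $x$ because $\int qp_j\,dx=1$ for every $\rho$. Integrating from whichever side has less mass, we obtain $|\dot F|\le C\sigma w$ from Lemma \ref{lem:logconcave}.

Now restrict $t$ to a compact subset of $(0,1)$. Since $-(1-t)^{-1}\le\partial_{xx}\log\bar p_j\le0$, the backward heat equation gives
\[
|\partial_x\log\bar p_j|\le C(1+|x|),\qquad|\partial_t\log\bar p_j|\le C(1+|x|)^2.
\]
The same bounds hold for $k$. Hence $q$ and $p$ vary by a bounded factor on the parabolic cylinder of radius $r=c/(1+|x|)$ centered at $(t,x)$. Rescale this cylinder to unit size, divide $q,\dot q$ by $q(t,x)$, and divide $p,\dot p$ by $p(t,x)$. The four new functions are uniformly bounded. By Duhamel's formula and \eqref{eq:EL}, they solve forward or backward heat equations whose right-hand sides are cubic polynomials in these functions, multiplied by the bounded number $r^2w(t,x)$. Repeated use of interior parabolic estimates bounds all their derivatives at the center. This proves the claims for $q,p,\dot q,\dot p$. The claim for $\xi$ follows from the boundedness of $\xi$ and the identities
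\[
\dot F_x=\dot w,\qquad\dot F_t=\tfrac12(\dot pq_x+p\dot q_x-\dot qp_x-q\dot p_x).\qedhere
\]
\end{proof}

Lemma \ref{lem:size} justifies all the integrations by parts in $x$ below. Next we control gradients near $t=0$ and $t=1$.

\begin{lem}\label{lem:gradient}
For $0<t<1$ and $x\in\R$,
\begin{equation}\label{eq:grad-q}
\Big|b+\frac xt\Big|+|\dot b|\le C\Big(\ell(t)+\frac{|x|}{\sqrt t}\Big).
\end{equation}
For $\frac12\le t<1$,
\begin{align}
\big\|\partial_x\log(p/\bar p_1)\big\|_t+\big\|(\dot p/p)_x\big\|_t&\le C\sqrt{1-t}&&\hbox{in case {\rm(A)}},\label{eq:grad-A}\\
\|p_x/p\|_t&\le C/\sqrt{1-t}&&\hbox{in case {\rm(B)}}.\label{eq:grad-B}
\end{align}
\end{lem}

\begin{proof}
Both $q-k$ and $\dot q$ have the form $V(t)=\int_0^tk_{t-s}*S(s)\,ds$ with $|S|\le Ck/\sigma$. If $B$ is the bridge from $(0,0)$ to $(t,x)$, then
\[
(|k'_{t-s}|*k_s)(x)=k_t(x)\,\E\frac{|x-B_s|}{t-s}\le k_t(x)\Big(\frac{|x|}t+\frac1{\sqrt{t-s}}\Big).
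\]
By \eqref{eq:sigma},
\[
\int_0^t\frac{ds}{\sigma(s)}\le C\sqrt t,\qquad\int_0^t\frac{ds}{\sigma(s)\sqrt{t-s}}\le C\ell(t).
\]
Therefore $|V|\le C\sqrt t\,k$ and $|V_x|\le C(\ell(t)+|x|/\sqrt t)\,k$. Now \eqref{eq:grad-q} follows from
\[
b+\frac xt=\frac{(q-k)_x}q+\frac xt\,\frac{q-k}q,\qquad\dot b=\frac{\dot q_x}q-b\,\frac{\dot q}q.
\]

Similarly, each of $p_j$ and $\dot p_j$ is the sum of a constant multiple of $\bar p_j$ and a function $V(t)=\int_t^1k_{s-t}*S(s)\,ds$ with $|S|\le C\bar p_j/\sigma$. For $t<s<1$,
\[
\frac{(|k'_{s-t}|*\bar p_j(s))(x)}{\bar p_j(t,x)}=\E_j\Big[\frac{|B_s-B_t|}{s-t}~\Big|~B_t=x\Big].
\]
The norm of the right-hand side in $L^2(\bar w_j(t)\,dx)$ is at most $C(s-t)^{-1/2}$, because $\E_j(B_s-B_t)^2\le C(s-t)$. The same argument with $s=1$ bounds the norm of $\partial_x\log\bar p_j$ by $C(1-t)^{-1/2}$. Set
\[
a(t)=\int_t^1\frac{ds}{\sigma(s)\sqrt{s-t}}.
\]
Then $|V|\le C\sqrt{1-t}\,a(t)\bar p_j$, and $V_x/\bar p_j$ has norm at most $Ca(t)$. Consequently,
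\[
\big\|(p_j/\bar p_j)_x\big\|_{L^2(\bar w_j(t)dx)}+\big\|(\dot p_j/\bar p_j)_x\big\|_{L^2(\bar w_j(t)dx)}\le Ca(t).
\]
In case (A) we have $a(t)\le C\sqrt{1-t}$, and \eqref{eq:grad-A} follows with \eqref{eq:size1}. In case (B) we have $a(t)\le C$, and \eqref{eq:grad-B} follows from the Cauchy--Schwarz inequality $p_x^2/p\le\sum_j\lambda_j(\partial_xp_j)^2/p_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:harnack}]
From \eqref{eq:NLS} we get $w_t=\frac12(pq_x-qp_x)_x=(bw-\frac12w_x)_x$. Thus
\begin{equation}\label{eq:bF}
b_t=\tfrac12b_{xx}+bb_x+F_{xx},\qquad F_t=-\tfrac12F_{xx}+bF_x,
\end{equation}
and adding the two equations gives
\begin{equation}\label{eq:u-eq}
u_t=\tfrac12u_{xx}+bu_x.
\end{equation}
This says that $v=qu$ solves $v_t=\frac12v_{xx}+wv$. For $0<s<t<1$, both $v$ and $w$ are bounded on $[s,t]\times\R$. Hence
\[
u(t,x)=\int_\R u(s,y)\,R^x(s,y)\,q(s,y)\,dy,\qquad R^x(s,y):=\frac{G_w(s,y;t,x)}{G_w(0,0;t,x)},
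\]
and $R^x(s,y)q(s,y)\,dy$ is a probability measure.

Fix $t$ and $x<x'$. The kernel $G_w(s,\cdot\,;t,\cdot)$ is totally positive of order two, which means that $R^{x'}(s,y)/R^x(s,y)$ is nondecreasing in $y$. This is the Karlin--McGregor property \cite{KM}. It also follows from the Trotter product formula, since it holds for the Gaussian kernel and is preserved by composition and by multiplication with positive functions. Therefore
\[
\int_\R y\,(R^{x'}-R^x)\,q(s,y)\,dy\ge0.
\]
By \eqref{eq:grad-q} and $0\le F\le\sum\lambda_j$, we have
\begin{equation}\label{eq:u-small}
\Big|u(s,y)+\frac ys\Big|\le C\Big(1+\frac{|y|}{\sqrt s}\Big)\qquad\hbox{for}~s\le\tfrac12.
\end{equation}
Substituting $y=\sqrt s\,z$, we conclude that
\[
u(t,x')-u(t,x)\le C\int_\R(1+|z|)\,\big|R^{x'}-R^x\big|(s,\sqrt s\,z)\,k_1(z)\,dz.
\]
For $s\le t/2$ the functions $R^x$ and $R^{x'}$ are bounded, by Lemma \ref{lem:kernel}. They tend to $1$ as $(s,y)\to(0,0)$ by dominated convergence in \eqref{eq:FK}, since $w$ is continuous and $w(r,\cdot)\le Cr^{-1/2}$ for $r\le t$. Letting $s\to0$, we obtain $u(t,x')\le u(t,x)$.

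So $u_x\le0$. By \eqref{eq:u-eq}, $u_x$ solves a linear parabolic equation with smooth coefficients. If it vanished at one point, the strong maximum principle would make it vanish at all earlier times. This is impossible, because $u(s,\sqrt s)-u(s,0)=-s^{-1/2}+O(1)$ by \eqref{eq:u-small}.
\end{proof}

\section{On Theorem \ref{thm:critical}}\label{sec:critical}

The main step is that no critical point is degenerate.

\begin{prop}\label{prop:nondeg}
In the setting of Notation \ref{not:setting}, we have $\dot w=0$.
\end{prop}

To prove it, we introduce the first variation of $U$ at fixed mass, and its pairing with $\xi$:
\begin{equation}\label{eq:eta}
\eta=\dot u+u_x\xi=\dot b+b_x\xi,\qquad J(t)=\int_\R\xi\,\eta\,w\,dx.
\end{equation}
The two expressions for $\eta$ agree because $\dot F+w\xi=0$. We also use the operators
\[
\mathcal D=\partial_t+\Big(\frac{w_x}{2w}-b\Big)\partial_x,\qquad\cL\phi=\frac{(w\phi_x)_x}{2w}.
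\]
The operator $\cL$ is symmetric in $L^2(w\,dx)$. Since $w_t=(bw-\frac12w_x)_x$, we have $\frac d{dt}\int\phi\,w\,dx=\int(\mathcal D\phi)\,w\,dx$.

\begin{lem}\label{lem:monotone}
In $(0,1)\times\R$,
\begin{equation}\label{eq:xi-eta}
(\mathcal D+\cL)\xi=-\eta,\qquad(\mathcal D-\cL)\eta=-\frac{(wu_x\xi_x)_x}w.
\end{equation}
Consequently,
\begin{equation}\label{eq:Jprime}
J'(t)=-\int_\R\big(\eta^2+|u_x|\,\xi_x^2\big)\,w\,dx.
\end{equation}
\end{lem}

\begin{proof}
The linearizations of \eqref{eq:bF} and \eqref{eq:u-eq} give
\[
\dot F_t=-\tfrac12\dot F_{xx}+b\dot F_x+w\dot b,\qquad\dot u_t=\tfrac12\dot u_{xx}+b\dot u_x+u_x\dot b.
\]
Inserting $\dot F=-w\xi$ in the first equation and using the equation for $w$, we find
\[
\xi_t=-\tfrac12\xi_{xx}-\frac{w_x}w\xi_x+b\xi_x-(\dot b+b_x\xi).
\]
This is the first identity in \eqref{eq:xi-eta}. Next, $\mathcal D-\cL=\partial_t-\frac12\partial_{xx}-b\,\partial_x$, so that
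\[
(\mathcal D-\cL)\dot u=u_x\dot b,\qquad(\mathcal D-\cL)u_x=b_xu_x,\qquad(\mathcal D-\cL)\xi=-\eta-2\cL\xi.
\]
By the product rule,
\[
(\mathcal D-\cL)\eta=u_x\dot b+b_xu_x\xi-u_x(\eta+2\cL\xi)-u_{xx}\xi_x=-2u_x\cL\xi-u_{xx}\xi_x,
\]
which is the second identity. Finally,
\[
J'=\int_\R\big(-\eta^2-\eta\,\cL\xi+\xi\,\cL\eta\big)w\,dx-\int_\R\xi\,(wu_x\xi_x)_x\,dx=\int_\R\big(-\eta^2+u_x\xi_x^2\big)w\,dx,
\]
and $u_x<0$ by Proposition \ref{prop:harnack}.
\end{proof}

Thus $J$ is nonincreasing. Its values at the two ends are ordered the opposite way.

\begin{lem}\label{lem:ends}
We have $\limsup_{t\to0}J(t)\le0\le\liminf_{t\to1}J(t)$.
\end{lem}

\begin{proof}
Let $t\le\frac12$. By Proposition \ref{prop:harnack}, $b_x=u_x-w<0$. Using \eqref{eq:size2}, \eqref{eq:grad-q} and $\E_j|B_t|\le C\sqrt t$, we get
\[
J(t)\le\int_\R|\xi\dot b|\,w\,dx\le C\sqrt t\int_\R\Big(1+\frac{|x|}{\sqrt t}\Big)w\,dx\le C\sqrt t.
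\]
Now let $t\ge\frac12$. Since $(w\xi)_x=-\dot w$,
\begin{equation}\label{eq:parts}
(\xi^2w)_x=\xi(\xi_xw-\dot w)=-2\xi\dot w-\xi^2w_x.
\end{equation}

\medskip
\noindent{\bf Case (A).} Set $g=\log p$ and $\dot g=\dot p/p$. By \eqref{eq:EL},
\[
b=(\log w)_x-g_x,\qquad\dot b=(\dot w/w)_x-\dot g_x,\qquad\dot w/w=-\xi_x-\xi(\log w)_x.
\]
Hence $\eta=-2\cL\xi-\dot g_x-g_{xx}\xi$, and
\[
J=\int_\R\big(\xi_x^2-\dot g_x\xi-g_{xx}\xi^2\big)w\,dx.
\]
Write $g=\log\bar p_1+\gamma$. The function $\log\bar p_1$ is concave in $x$, so $-g_{xx}\ge-\gamma_{xx}$. We integrate by parts with \eqref{eq:parts} and complete the square:
\begin{align*}
J&\ge\int_\R\big(\xi_x^2+\gamma_x\xi\xi_x\big)w\,dx-\int_\R\xi\,(\dot g_xw+\gamma_x\dot w)\,dx\\
&\ge-\frac14\int_\R\gamma_x^2\xi^2w\,dx-\int_\R\xi\,(\dot g_xw+\gamma_x\dot w)\,dx.
\end{align*}
By \eqref{eq:size2} and \eqref{eq:grad-A}, the last line is at least $-C\sqrt{1-t}$.

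\medskip
\noindent{\bf Case (B).} Integrating by parts in \eqref{eq:eta} with \eqref{eq:parts}, we obtain
\[
J=\int_\R\big(\dot b\,\xi w+2b\,\xi\dot w+b\,\xi^2w_x\big)\,dx.
\]
Here $|\xi|\le C\sqrt{1-t}$ by \eqref{eq:sigma} and \eqref{eq:size2}. Moreover, $\|b\|_t+\|\dot b\|_t\le C\ell(t)$ by \eqref{eq:grad-q}, and $\|w_x/w\|_t\le\|b\|_t+\|p_x/p\|_t\le C/\sqrt{1-t}$ by \eqref{eq:grad-B}. Therefore $|J(t)|\le C\ell(t)\sqrt{1-t}$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nondeg}]
By Lemmas \ref{lem:monotone} and \ref{lem:ends}, $J$ vanishes identically. Since $u_x<0$, \eqref{eq:Jprime} gives $\eta=0$ and $\xi_x=0$. Then $\xi_t=0$ by \eqref{eq:xi-eta}, so $\xi$ is constant. As $|\xi|\le C\sqrt t$, the constant is zero, and $\dot w=-(w\xi)_x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
By Lemma \ref{lem:H}, $\cE_\lambda$ is coercive and weakly lower semicontinuous, so it has a global minimizer. Its Hessian is the identity minus a compact operator. At a critical point the Hessian is injective. This is clear for $\lambda=0$, and otherwise it is Proposition \ref{prop:nondeg}, after discarding the indices with $\lambda_j=0$. Hence the Hessian is invertible at every critical point, for every $\lambda\in[0,\infty)^N$.

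Fix $\lambda$ and consider
\[
\mathcal S=\Big\{(\tau,w)\in[0,1]\times L^2:w=\tau\sum_j\lambda_j\nabla\cH_j(w)\Big\}.
\]
For $(\tau,w)\in\mathcal S$, the convexity of $\cH_j$ gives
\[
\|w\|^2=\tau\sum_j\lambda_j\langle\nabla\cH_j(w),w\rangle\le\tau\sum_j\lambda_j\big(\cH_j(2w)-\cH_j(w)\big)\le C\big(1+\|w\|^{4/3}\big).
\]
So $\mathcal S$ is bounded, and it is compact by the last assertion of Lemma \ref{lem:H}. By the implicit function theorem, $\mathcal S$ is a graph over $\tau$ near each of its points. The number of points of $\mathcal S$ above $\tau$ is therefore finite and locally constant. It equals one at $\tau=0$, hence also at $\tau=1$.

The only critical point $w_\lambda$ must be the global minimizer. Its Hessian is nonnegative and invertible, hence positive. The analytic implicit function theorem gives the analytic dependence on $\lambda$.
\end{proof}

\section{On Theorems \ref{thm:main} and \ref{thm:multi}}\label{sec:main}

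We now return to the constrained problems. By \eqref{eq:Hj} and dominated convergence,
\begin{equation}\label{eq:range}
\lim_{R\to\infty}\cH_j\big(c\,\chi_{\{|x|<R\}}\big)=\cH_j(0)+c\qquad\hbox{for every}~c\in\R.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $N=1$ and $f_1=f$, and write $\cH=\cH_1$. Multiplying $f$ by a constant only shifts $H$, so we are in case (A) or (B). If $\check\rho(t,x)=\rho(1-t,x)$, reversing the bridge in \eqref{eq:FK} shows that $\log Z_\rho(1,0)=\cH(\check\rho)$. It is thus enough to minimize $\frac12\|\rho\|^2$ under the constraint $\cH(\rho)=H$.

For $\lambda<0$ the Hessian of $\cE_\lambda$ is everywhere at least the identity. So the conclusions of Theorem \ref{thm:critical} hold for all $\lambda\in\R$. Let $H(\lambda)=\cH(w_\lambda)$. Differentiating $w_\lambda=\lambda\nabla\cH(w_\lambda)$, we find
\[
H'(\lambda)=\big\langle\nabla\cH(w_\lambda),\,D^2\cE_\lambda(w_\lambda)^{-1}\nabla\cH(w_\lambda)\big\rangle>0.
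\]
For every $\rho\in L^2$, minimality gives $\lambda H(\lambda)\ge-\cE_\lambda(w_\lambda)\ge\lambda\cH(\rho)-\frac12\|\rho\|^2$. With \eqref{eq:range}, this shows that $H(\lambda)\to\pm\infty$ as $\lambda\to\pm\infty$. Hence $\lambda\mapsto H(\lambda)$ is an analytic diffeomorphism of $\R$.

If $\cH(\rho)=H(\lambda)$ and $\rho\ne w_\lambda$, then $\cE_\lambda(\rho)>\cE_\lambda(w_\lambda)$, that is, $\|\rho\|>\|w_\lambda\|$. So $w_\lambda$ is the only constrained minimizer, and $\Phi(H(\lambda))=\frac12\|w_\lambda\|^2$. This proves uniqueness and analyticity. Finally, $\langle w_\lambda,\partial_\lambda w_\lambda\rangle=\lambda H'(\lambda)$, and therefore
\[
\Phi'(H(\lambda))=\lambda,\qquad\Phi''(H(\lambda))=\frac1{H'(\lambda)}>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
We are in case (B), with $\cH_j(\rho)=\log Z_\rho(1,x_j)$. Let $\Lambda(\lambda)=-\cE_\lambda(w_\lambda)$ for $\lambda\in[0,\infty)^N$. This function is convex, being a supremum of affine functions, and it grows superlinearly by \eqref{eq:range}. By Theorem \ref{thm:critical} it is smooth up to the boundary, with $\partial_j\Lambda=\cH_j(w_\lambda)$.

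Let $\lambda$ maximize $\lambda\cdot H-\Lambda(\lambda)$ on $[0,\infty)^N$. Then $\cH_j(w_\lambda)\ge H_j$ for all $j$, with equality when $\lambda_j>0$. So $w_\lambda$ is admissible in \eqref{eq:I}, and every other admissible $\rho$ satisfies
\[
\tfrac12\|\rho\|^2\ge\cE_\lambda(\rho)+\lambda\cdot H>\cE_\lambda(w_\lambda)+\lambda\cdot H=\tfrac12\|w_\lambda\|^2.
\]
Thus $\rho_H=w_\lambda$ is the only minimizer. Moreover, $I$ is the Legendre transform of $\Lambda$, extended by $+\infty$ outside $[0,\infty)^N$. Hence $I$ is finite and convex, and its subdifferential at $H$ is the set of maximizers $\lambda$. As $t\to1$, $w_\lambda(t,\cdot)$ converges weakly to $\sum_j\lambda_j\delta_{x_j}$, so $\rho_H$ determines $\lambda$. The subdifferential is therefore a single point, and $I$ is of class $C^1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:shape}]
We use the following form of the large deviation principle of \cite{LT21}. Suppose that $f=\delta_0$, or that $f$ has a continuous density bounded by $Ce^{C|x|}$. Then for each compact $K\subset(0,1]\times\R$, the restriction $Z^\eps|_K$ satisfies a large deviation principle in $C(K)$ with speed $\eps^{-1}$ and good rate function
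\[
\mathcal I(z)=\inf\big\{\tfrac12\|\rho\|^2:Z_\rho|_K=z\big\}.
\]
When it is finite, this infimum is attained, because $\rho\mapsto Z_\rho(t,x)$ is weakly sequentially continuous as in Lemma \ref{lem:H}.

Enlarge $K$ so that it contains the points where the height is constrained. Then $A_\eps=\{Z^\eps|_K\in A\}$ for a closed set $A\subset C(K)$. By Theorems \ref{thm:main} and \ref{thm:multi}, $\mathcal I$ attains its minimum on $A$ only at $z_H=Z_{\rho_H}|_K$. In situation (1) this uses that $\Phi$ is strictly increasing on $[H_*,\infty)$. Since $\Phi$ and $I$ are continuous, the infimum of $\mathcal I$ over the interior of $A$ is also $\mathcal I(z_H)$. Hence $\eps\log\mathbb P(A_\eps)\to-\mathcal I(z_H)$. Since $\mathcal I$ is good, its infimum over the closed set $A\cap\{\sup_K|z-z_H|\ge\delta\}$ is strictly larger than $\mathcal I(z_H)$. The large deviation upper bound completes the proof.
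\end{proof}

We end by showing that Theorem \ref{thm:main} fails without log-concavity. The mechanism is the familiar one behind symmetry breaking \cite{JKM,SKM,LT23}: it is cheaper to favor one of two distant sources than to favor both.

\begin{ex}\label{ex:two}
Let $f=\delta_{-a}+\delta_a$, and reverse time as in the proof of Theorem \ref{thm:main}. With
\[
\mathcal K(\rho)=\log\E\exp\Big(\int_0^1\rho(t,\beta_t)\,dt\Big),\qquad\rho^\pm(t,x)=\rho(t,x\pm at),
\]
the constraint at height $H=H_*+h$ reads $e^{\mathcal K(\rho^+)}+e^{\mathcal K(\rho^-)}=2e^h$. Minimizers exist because $\mathcal K$ is weakly sequentially continuous.

Let $\phi(h)=\min\{\frac12\|\rho\|^2:\mathcal K(\rho)\ge h\}$. For $h>0$ we have $\phi(h)>0$, and $\phi(h)\le Ch^2$ by Jensen's inequality. So we can fix $h>0$ with $\phi(h+\log2)<2\phi(h)$. Choosing $\rho^+$ optimal for $\phi(h+\log2)$ and scaling it down until the constraint holds, we see that $\Phi(H_*+h)\le\phi(h+\log2)$ for every $a$.

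Suppose that there are even minimizers $\rho_a$ along a sequence $a\to\infty$. Then $\mathcal K(\rho_a^+)=h$. Along a subsequence, $\rho_a^+$ and $\chi_{\{x>-at\}}\rho_a^+$ converge weakly to the same limit $\rho_\infty$, and $\mathcal K(\rho_\infty)=h$. Hence
\[
\phi(h+\log2)\ge\liminf_{a\to\infty}\tfrac12\|\rho_a\|^2=\liminf_{a\to\infty}\|\chi_{\{x>-at\}}\rho_a^+\|^2\ge\|\rho_\infty\|^2\ge2\phi(h),
\]
a contradiction. For large $a$, no minimizer is even, and so there are at least two.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BL} S.~Bobkov and M.~Ledoux, \emph{One-dimensional empirical measures, order statistics, and Kantorovich transport distances}, Mem. Amer. Math. Soc. \textbf{261} (2019), no.~1259.

\bibitem{DYY} M.~G. Delgadino, X.~Yan and Y.~Yao, \emph{Uniqueness and nonuniqueness of steady states of aggregation-diffusion equations}, Comm. Pure Appl. Math. \textbf{75} (2022), 3--59.

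\bibitem{GMMZ} W.~Gangbo, A.~R. M\'esz\'aros, C.~Mou and J.~Zhang, \emph{Mean field games master equations with nonseparable Hamiltonians and displacement monotonicity}, Ann. Probab. \textbf{50} (2022), 2178--2217.

\bibitem{GLT} P.~Y. Gaudreau Lamarre, Y.~Lin and L.-C. Tsai, \emph{KPZ equation with a small noise, deep upper tail and limit shape}, Probab. Theory Related Fields \textbf{185} (2023), 885--920.

\bibitem{JKM} M.~Janas, A.~Kamenev and B.~Meerson, \emph{Dynamical phase transition in large-deviation statistics of the Kardar--Parisi--Zhang equation}, Phys. Rev. E \textbf{94} (2016), 032133.

\bibitem{KMS} A.~Kamenev, B.~Meerson and P.~V. Sasorov, \emph{Short-time height distribution in the one-dimensional Kardar--Parisi--Zhang equation: starting from a parabola}, Phys. Rev. E \textbf{94} (2016), 032108.

\bibitem{KM} S.~Karlin and J.~McGregor, \emph{Coincidence probabilities}, Pacific J. Math. \textbf{9} (1959), 1141--1164.

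\bibitem{KK} I.~V. Kolokolov and S.~E. Korshunov, \emph{Optimal fluctuation approach to a directed polymer in a random medium}, Phys. Rev. B \textbf{75} (2007), 140201.

\bibitem{KL21} A.~Krajenbrink and P.~Le Doussal, \emph{Inverse scattering of the Zakharov--Shabat system solves the weak noise theory of the Kardar--Parisi--Zhang equation}, Phys. Rev. Lett. \textbf{127} (2021), 064101.

\bibitem{KL22} A.~Krajenbrink and P.~Le Doussal, \emph{Inverse scattering solution of the weak noise theory of the Kardar--Parisi--Zhang equation with flat and Brownian initial conditions}, Phys. Rev. E \textbf{105} (2022), 054142.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{Mean field games}, Jpn. J. Math. \textbf{2} (2007), 229--260.

\bibitem{LMRS} P.~Le Doussal, S.~N. Majumdar, A.~Rosso and G.~Schehr, \emph{Exact short-time height distribution in the one-dimensional Kardar--Parisi--Zhang equation and edge fermions at high temperature}, Phys. Rev. Lett. \textbf{117} (2016), 070403.

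\bibitem{LSY} A.~N. Leznov, A.~B. Shabat and R.~I. Yamilov, \emph{Canonical transformations generated by shifts in nonlinear lattices}, Phys. Lett. A \textbf{174} (1993), 397--402.

\bibitem{LT21} Y.~Lin and L.-C. Tsai, \emph{Short time large deviations of the KPZ equation}, Comm. Math. Phys. \textbf{386} (2021), 359--393.

\bibitem{LT23} Y.~Lin and L.-C. Tsai, \emph{Spacetime limit shapes of the KPZ equation in the upper tails}, arXiv:2304.14380.

\bibitem{McCann} R.~J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. \textbf{128} (1997), 153--179.

\bibitem{MKV} B.~Meerson, E.~Katzav and A.~Vilenkin, \emph{Large deviations of surface height in the Kardar--Parisi--Zhang equation}, Phys. Rev. Lett. \textbf{116} (2016), 070601.

\bibitem{SKM} N.~R. Smith, A.~Kamenev and B.~Meerson, \emph{Landau theory of the short-time dynamical phase transitions of the Kardar--Parisi--Zhang interface}, Phys. Rev. E \textbf{97} (2018), 042130.

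\bibitem{Tsai} L.-C. Tsai, \emph{Integrability in the weak noise theory}, Trans. Amer. Math. Soc. \textbf{376} (2023), 6521--6572.

\bibitem{TsaiMoments} L.-C. Tsai, \emph{High moments of the SHE in the clustering regimes}, arXiv:2304.14375.

\end{thebibliography}

\end{document}
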